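# Counting rational curves on K3 surfaces by Riemann–Roch

Claude

*Autonomous unpublished manuscript*

## Introduction

This note gives an elementary proof of the Yau–Zaslow formula [Y-Z], in the form established by Beauville [B]. Let $S$ be a complex projective K3 surface, and $\Pi$ a complete linear system on $S$ whose members are all integral curves of arithmetic genus $g\ge1$. The theorem says that the set $\Pi_{\rm rat}$ of rational members is finite, and that
$$\sum_{C\in\Pi_{\rm rat}}e(\bar JC)=e(g),\qquad\text{where}\qquad\sum_{g\ge0}e(g)\,q^g=\prod_{n\ge1}(1-q^n)^{-24}=\frac q{\Delta(q)}\ .$$
Here $e(\bar JC)$ is the Euler characteristic of the compactified Jacobian. This multiplicity depends only on the singularities of $C$, and equals $1$ when they are nodes.

The deep step in [B] is the comparison of the relative compactified Jacobian $\bar{\mathcal J}$ of $\Pi$ with the Hilbert scheme $S^{[g]}$. By Mukai's theorem [Mu], $\bar{\mathcal J}$ is a symplectic manifold. It is birational to $S^{[g]}$, so the two have the same Betti numbers, by a theorem of Batyrev [Ba] or of Huybrechts [H]. The recent account [D] takes the same route. We replace this whole step by the Riemann–Roch theorem on a curve.

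The mechanism can be seen for $g=2$, when $S$ is a double plane. Let $X$ be the variety of pairs $(Z,C)$, with $C\in\Pi$ and $Z\subset C$ of length $2$. It maps to both $S^{[2]}$ and $\bar{\mathcal J}$. The two maps are one-to-one except along the locus where $Z$ is a fibre of $S\to\mathbf P^2$, and that locus is a $\mathbf P^1$-bundle over its image on either side. The two images therefore have the same Euler characteristic, and so do $S^{[2]}$ and $\bar{\mathcal J}$.

For arbitrary $g$ we prove the following:

1) At every point of $X$, the fibres of $X\to S^{[g]}$ and $X\to\bar{\mathcal J}$ are projective spaces *of the same dimension*. Hence $e(\bar{\mathcal J})=e(S^{[g]})=e(g)$.

2) A non-rational curve contributes $0$ to $e(\bar{\mathcal J})$.

3) A rational curve contributes a product of local factors, one for each branch, and a smooth branch gives the factor $1$.

These are the subjects of §§1, 2 and 3, and the theorem is the conjunction of Cor. 2.2, Prop. 3.3 and Cor. 3.4. In §4 we recover the explicit multiplicities of [B]. Besides textbook facts, we use only the existence of Hilbert schemes and compactified Jacobians, and the properties of the Euler characteristic listed in (1.1). We never need a moduli space to be smooth, irreducible or symplectic.

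The correspondence $X$ is well known. Markman [Ma] shows that the Brill–Noether strata of $S^{[g]}$ and $\bar{\mathcal J}$ are dual Grassmann bundles over spaces of stable sheaves of higher rank, which also yields the equality of Euler characteristics. Kawai and Yoshioka [K-Y] compare the two fibrations of such correspondences in every rank, and evaluate the resulting recursion by deforming moduli spaces of sheaves to Hilbert schemes (see also [G-S]). Comparing a moduli space with a Hilbert scheme stratum by stratum, through a space of pairs, is a device of Göttsche and Huybrechts [G-H], who used it in rank $2$. Our observation is that it applies directly to $X$ and settles 1) in one step, with no sheaf of higher rank and no deformation.

The remaining arguments are closer to their sources. The computation of $e(S^{[g]})$ is standard and is included for completeness. Sections 2 to 4 shorten the corresponding parts of [B], from which we take the idea of letting torsion line bundles act; the local varieties of §3 go back to Rego [R].

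The formula has also been obtained from Gromov–Witten theory [B-L], whose multiplicities are identified with $e(\bar JC)$ in [F-G-S] and [Z], and from stable pairs [P-T], by way of [K-Y]. Two complements, the positivity of $e(\bar JC)$ [F-G-S] and the nodality of the rational curves on a general surface [C], are neither used nor reproved here.

## 1. The relative Jacobian and the Hilbert scheme

**(1.1)** A variety is a separated scheme of finite type over $\mathbf C$, and $e$ is the Euler characteristic with compact supports of its space of complex points. It is multiplicative for products and additive for partitions into locally closed subsets, so it is defined for constructible sets. We use three standard facts.

*a)* For a morphism $V\to W$, let $W_k$ be the set of points of $W$ whose fibre has Euler characteristic $k$. The $W_k$ are constructible, almost all empty, and $e(V)=\sum_k k\,e(W_k)$. This holds because the morphism is topologically locally trivial over the strata of a stratification of $W$ [V]. In particular, a bijective morphism preserves $e$.

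*b)* If a group $G$ of prime order $\ell$ acts on a projective variety $V$, then $e(V)\equiv e(V^G)\pmod\ell$. To see this, apply *a)* to the quotient map of $V\smallsetminus V^G$.

*c)* If an algebraic torus $T$ acts on a projective variety $V$, then $e(V)=e(V^T)$ [BB].

**(1.2)** Let $C$ be an integral projective curve of arithmetic genus $g$. A *rank $1$ sheaf* on $C$ is understood to be coherent and torsion free, and its degree $d$ is defined by $\chi=d+1-g$. Its endomorphisms are scalars, since they form a finite-dimensional subalgebra of the function field. The rank $1$ sheaves of degree $d$ are the points of a projective variety $\bar J^dC$. Twisting by a smooth point gives $\bar J^dC\cong\bar J^{d+1}C$, so we write $\bar JC$ when the degree is immaterial.

Now let $S$ and $\Pi=|L|$ be as in the introduction. By [A-K, §8] there is a variety $\bar{\mathcal J}^d$, proper over $\Pi$, whose fibre at $C$ is $\bar J^dC$. Any flat family of rank $1$ sheaves of degree $d$ on curves of $\Pi$ defines a morphism to $\bar{\mathcal J}^d$. By (1.1 *a*), $e(\bar{\mathcal J}^d)$ does not depend on $d$; we work with $\bar{\mathcal J}=\bar{\mathcal J}^{-g}$.

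For $C\in\Pi$, adjunction gives $L_{|C}\cong\omega_C$. Since $H^1(S,\mathcal O_S)=0$, it follows that $h^0(L)=g+1$.

**Proposition 1.3.–** *We have $e(\bar{\mathcal J})=e(S^{[g]})$.*

*Proof*: Let $X$ be the relative Hilbert scheme of pairs $(Z,C)$, where $C\in\Pi$ and $Z\subset C$ is a subscheme of length $g$. It is projective. Write $I_Z$ and $I_{Z/C}$ for the ideals of $Z$ in $S$ and in $C$, and consider the morphisms
$$S^{[g]}\ \xleftarrow{\ \ \alpha\ \ }\ X\ \xrightarrow{\ \ \beta\ \ }\ \bar{\mathcal J},\qquad\alpha(Z,C)=Z,\qquad\beta(Z,C)=(C,I_{Z/C})\ .$$

The fibre of $\alpha$ at $Z$ is the projective space of curves of $\Pi$ containing $Z$. Its Euler characteristic is
$$m(Z):=h^0(S,I_Z\otimes L)\ ,$$
and $1\le m(Z)\le g+1$ because $h^0(L)=g+1$.

Let $(C,F)\in\bar{\mathcal J}$. A nonzero homomorphism $F\to\mathcal O_C$ is injective, and its image is an ideal of colength $g$. Two such homomorphisms have the same image if and only if they are proportional. Taking the image thus defines a bijective morphism from the projective space of lines in $\operatorname{Hom}(F,\mathcal O_C)$ to the fibre of $\beta$ at $(C,F)$. The Euler characteristic of this fibre is therefore
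$$n(C,F):=\dim\operatorname{Hom}(F,\mathcal O_C)=h^1(F\otimes\omega_C)=1+h^0(F\otimes\omega_C)\ .$$
Here we used Serre duality, and then Riemann–Roch: $\chi(F\otimes\omega_C)=(1-2g)+(2g-2)=-1$. In particular $n\ge1$, so $\beta$ is surjective.

For $(Z,C)\in X$, the equation of $C$ gives an exact sequence
$$0\to\mathcal O_S\longrightarrow I_Z\otimes L\longrightarrow I_{Z/C}\otimes\omega_C\to0\ .$$
As $H^1(S,\mathcal O_S)=0$, we get $m(Z)=1+h^0(I_{Z/C}\otimes\omega_C)$, that is,
$$m\circ\alpha=n\circ\beta\ .$$

For $k\ge1$, let $H_k\subset S^{[g]}$ and $\bar{\mathcal J}_k\subset\bar{\mathcal J}$ be the loci $m=k$ and $n=k$. They are locally closed: the set $\{m\ge k\}$ is closed by semicontinuity, hence so is $\{n\ge k\}=\beta(\alpha^{-1}\{m\ge k\})$. They have the same inverse image $X_k$ in $X$, so (1.1 *a*) gives
$$k\,e(H_k)=e(X_k)=k\,e(\bar{\mathcal J}_k)\ .$$
Divide by $k$ and sum over $k$. ∎

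**Corollary 1.4.–** *We have $e(\bar{\mathcal J})=e(g)$.*

*Proof*: What remains is Göttsche's formula $e(S^{[g]})=e(g)$ [G]; we recall its elementary proof. Let $S^{(n)}$ be the $n$-th symmetric product of $S$. The fibre of $S^{[n]}\to S^{(n)}$ at $\sum n_x\,x$ is the product of the varieties of ideals of colength $n_x$ in $\mathbf C[[u,v]]$. As in [E-S], let $(\mathbf C^*)^2$ rescale $u$ and $v$. The fixed ideals are the monomial ones, so by (1.1 *c*) the fibre has Euler characteristic $\prod_xp(n_x)$, where $p$ is the partition function.

This is also the number of points lying over $\sum n_x\,x$ under the morphism
$$\coprod_{a_1+2a_2+\cdots=n}\ \prod_iS^{(a_i)}\longrightarrow S^{(n)},\qquad(D_i)\mapsto\sum_i iD_i\ .$$
By (1.1 *a*), the source of this morphism has the same Euler characteristic as $S^{[n]}$. Finally $H^*(S,\mathbf Q)$ has dimension $24$ and lies in even degrees, so $H^*(S^{(a)},\mathbf Q)=\operatorname{Sym}^aH^*(S,\mathbf Q)$. Hence
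$$\sum_{n\ge0}e(S^{[n]})\,q^n=\prod_{i\ge1}\ \sum_{a\ge0}e(S^{(a)})\,q^{ia}=\prod_{i\ge1}(1-q^i)^{-24}\ .\qquad∎$$

## 2. The contribution of a non-rational curve

Let $C$ be an integral projective curve, $\nu:\widetilde C\to C$ its normalization, and $JC$ the group of line bundles of degree $0$ on $C$. This group acts on each $\bar J^dC$ by tensor product.

**Proposition 2.1.–** *If $C$ is not rational, then $e(\bar JC)=0$.*

*Proof*: Let $\ell$ be a prime. The homomorphism $\nu^*:JC\to J\widetilde C$ is surjective, and its kernel is divisible, being a product of copies of $\mathbf C$ and $\mathbf C^*$. So a point of order $\ell$ of the nonzero abelian variety $J\widetilde C$ lifts to a point $M$ of order $\ell$ of $JC$.

For $F\in\bar JC$, the quotient of $\nu^*F$ by its torsion is a line bundle on $\widetilde C$. Replacing $F$ by $F\otimes M$ multiplies it by the nontrivial bundle $\nu^*M$. Thus $M$ has no fixed point in $\bar JC$, and $\ell$ divides $e(\bar JC)$ by (1.1 *b*). As $\ell$ is arbitrary, $e(\bar JC)=0$. ∎

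**Corollary 2.2.–** *The set $\Pi_{\rm rat}$ is finite, and $\displaystyle\sum_{C\in\Pi_{\rm rat}}e(\bar JC)=e(g)$.*

*Proof*: Fix an ample line bundle $H$ on $S$. The pairs $(f,C)$, with $C\in\Pi$ and $f:\mathbf P^1\to C$ a morphism such that $\deg f^*H=H\cdot L$, form a variety whose image in $\Pi$ is $\Pi_{\rm rat}$. If this image were infinite, a suitable smooth curve $B$ mapping to that variety would give a dominant morphism $B\times\mathbf P^1\to S$. The $2$-form of $S$ would then pull back to a nonzero holomorphic $2$-form on $B\times\mathbf P^1$. This is impossible, since the canonical bundle has degree $-2$ on each $\{b\}\times\mathbf P^1$.

So $\Pi_{\rm rat}$ is finite. Applying (1.1 *a*) and Prop. 2.1 to $\bar{\mathcal J}\to\Pi$, we find that the sum in the statement equals $e(\bar{\mathcal J})$, which is $e(g)$ by Cor. 1.4. ∎

## 3. The contribution of a rational curve

**(3.1)** Let $R$ be the complete local ring of a branch of curve, and $\widetilde R=\mathbf C[[t]]$ its normalization. Put $\delta=\dim\widetilde R/R$, and choose $c$ with $t^c\widetilde R\subset R$. An *$R$-lattice* is a nonzero finitely generated $R$-submodule $N$ of $\mathbf C((t))$. If $u\in N$ has the smallest possible order, say $a$, then
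$$t^{a+c}\widetilde R\ \subset\ uR\ \subset\ N\ \subset\ t^a\widetilde R\ .$$
We can therefore define the *index*
$$\operatorname{ind}N=\dim N/t^n\widetilde R-\dim R/t^n\widetilde R\qquad(n\gg0)\ .$$
It satisfies $\operatorname{ind}(fN)=\operatorname{ind}N-\operatorname{ord}f$ for $f\in\mathbf C((t))^*$.

If $\operatorname{ind}N=0$, the inclusions above give $-a\le0\le\delta-a$, whence $t^{\delta+c}\widetilde R\subset N\subset\widetilde R$. So the lattices of index $0$ are the $R$-submodules of codimension $\delta$ of $\widetilde R$, and they form a closed subvariety $\mathbf G_R$ of a Grassmannian of $\widetilde R/t^{\delta+c}\widetilde R$. Following [B], we set $\varepsilon(R)=e(\mathbf G_R)$. For a smooth branch, $\mathbf G_R$ is a point and $\varepsilon(R)=1$.

**(3.2)** Let $C$ be an integral rational projective curve, with normalization $\nu:\mathbf P^1\to C$, singular locus $\Sigma$ and function field $K$. For $y\in\mathbf P^1$, let $K_y$ be the completion of $K$ at $y$. The image $R_y$ of $\widehat{\mathcal O}_{C,\nu(y)}$ in $K_y$ is the ring of the branch of $C$ at $y$.

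Every rank $1$ sheaf is isomorphic to a fractional ideal, that is, a nonzero coherent subsheaf $F$ of $K$. The fractional ideals isomorphic to $F$ are the $fF$ with $f\in K^*$. To give $F$ is the same as to give its completed stalks
$$\widehat F_x\ \subset\bigoplus_{\nu(y)=x}K_y\qquad(x\in C)\ .$$
These may be any finitely generated $\widehat{\mathcal O}_{C,x}$-submodules with nonzero projection on each summand, provided that $\widehat F_x=\widehat{\mathcal O}_{C,x}$ for almost all $x$.

We call $F$ *split* if each $\widehat F_x$ is the direct sum of its intersections $N_y$ with the $K_y$. In that case each $N_y$ is an $R_y$-lattice. The property depends only on the isomorphism class of $F$.

**Proposition 3.3.–** *For a rational curve $C$ we have $\displaystyle e(\bar JC)=\prod_{y\in\nu^{-1}(\Sigma)}\varepsilon(R_y)$.*

*Proof*: Let $A$ be the split fractional ideal with $N_y=R_y$ for all $y$, and let $d$ be its degree. Let $P\subset\bar J^dC$ be the set of split sheaves. We show that $P$ is the fixed locus of a torsion line bundle, and then that it is a product.

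(3.3.1) Let $\ell$ be a prime larger than $\operatorname{Card}\nu^{-1}(\Sigma)$, and choose distinct $\ell$-th roots of unity $\zeta_y$ for $y\in\nu^{-1}(\Sigma)$. Put $z_x=(\zeta_y)_{\nu(y)=x}$ for $x\in\Sigma$, and $z_x=1$ otherwise. The fractional ideal $M$ with $\widehat M_x=z_x\widehat{\mathcal O}_{C,x}$ is invertible and satisfies $M^\ell=\mathcal O_C$. It therefore defines an action of $\mathbf Z/\ell$ on $\bar J^dC$.

The sheaf $M\otimes F$ is the fractional ideal $MF$, with completed stalks $z_x\widehat F_x$. At each $y\in\mathbf P^1$, the smallest order of an element of the stalk is the same for $MF$ as for $F$. If $MF=fF$, the function $f$ thus has neither zeros nor poles, and is constant. Hence the class of $F$ is fixed if and only if $z_x\widehat F_x=\widehat F_x$ for all $x$. The eigenspaces of multiplication by $z_x$ are the $K_y$, so this says exactly that $F$ is split.

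It follows that $P$ is closed, and that $e(\bar J^dC)\equiv e(P)\pmod\ell$ by (1.1 *b*). Since $\ell$ can be taken arbitrarily large, $e(\bar J^dC)=e(P)$.

(3.3.2) A point $(N_y)$ of $\prod_{y\in\nu^{-1}(\Sigma)}\mathbf G_{R_y}$ defines a split fractional ideal of degree $d$, namely the kernel of the surjection
$$\nu_*\mathcal O_{\mathbf P^1}\longrightarrow\bigoplus_y\widetilde R_y/N_y\ .$$
These kernels form a flat family, because the quotients do. We obtain a morphism $\prod\mathbf G_{R_y}\to P$. By (3.1), the fractional ideals arising in this way are exactly the split ones that have index $0$ at every point of $\mathbf P^1$.

Let $F$ be any split fractional ideal of degree $d$, with lattices $N_y$ $(y\in\mathbf P^1)$. Comparing $F$ and $A$ with a common subsheaf, we find
$$\sum_y\operatorname{ind}N_y=\chi(F)-\chi(A)=0\ .$$
So $\sum_y(\operatorname{ind}N_y)\,y$ is the divisor of a function $f$ on $\mathbf P^1$, unique up to a scalar. Then $fF$ is the unique fractional ideal isomorphic to $F$ whose indices all vanish. Our morphism is therefore bijective, and $e(P)=\prod\varepsilon(R_y)$. ∎

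**Corollary 3.4.–** *If all the branches of a rational curve $C$ are smooth, for instance if $C$ is nodal, then $e(\bar JC)=1$.* ∎

In particular, when the rational members of $\Pi$ are nodal, there are exactly $e(g)$ of them.

## 4. Examples

**(4.1)** *Monomial branches.* Let $\Gamma\subset\mathbf N$ be a submonoid with finite complement, and $R=\mathbf C[[\Gamma]]$ the ring of power series with exponents in $\Gamma$. Call *$\Gamma$-set* a nonempty subset $D\subset\mathbf Z$, bounded below, such that $D+\Gamma\subset D$.

The group $\mathbf C^*$ acts on $\mathbf G_R$ by rescaling $t$. A lattice is fixed if and only if it consists of the series with exponents in some $\Gamma$-set. Each $\Gamma$-set has exactly one translate whose lattice has index $0$. By (1.1 *c*), $\varepsilon(R)$ is therefore the number of $\Gamma$-sets up to translation.

**Proposition 4.2.–** *For coprime positive integers $r$ and $s$, the branch $u^r=v^s$ has*
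$$\varepsilon=\frac1{r+s}\binom{r+s}r\ .$$

*Proof*: Like the argument of Colmez given in [B], ours reduces the count to cyclic words. Here $\Gamma=r\mathbf N+s\mathbf N$. The map $(i,j)\mapsto ri+sj$ identifies $\mathbf Z^2/\mathbf Z(s,-r)$ with $\mathbf Z$. The formulas
$$h(i)=\min\{j\mid ri+sj\in D\},\qquad D=\{ri+sj\mid j\ge h(i)\}$$
thus give a bijection between $\Gamma$-sets $D$ and non-increasing functions $h:\mathbf Z\to\mathbf Z$ with $h(i+s)=h(i)-r$. Translating $D$ by $ra+sb$ replaces $h(i)$ by $h(i-a)+b$.

Passing to the differences $h(i)-h(i+1)$, we see that $\varepsilon$ counts, up to rotation, the families of non-negative integers indexed by $\mathbf Z/s$ with sum $r$. There are $\binom{r+s-1}r$ such families. The rotations act freely, since the order of a stabilizer divides both $r$ and $s$. Hence $\varepsilon=\frac1s\binom{r+s-1}r=\frac1{r+s}\binom{r+s}r$. ∎

**(4.3)** *Simple singularities.* The singularities $A_{2l+1}$ and $D_{2l}$ have only smooth branches, so they contribute the factor $1$ to $e(\bar JC)$. Each of the others has exactly one singular branch, to which Prop. 4.2 applies:

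| Type | Equation | Factor |
|---|---|---|
| $A_{2l}$ | $u^2-v^{2l+1}$ | $l+1$ |
| $D_{2l+1}$ | $v(u^2-v^{2l-1})$ | $l$ |
| $E_6$ | $u^3-v^4$ | $5$ |
| $E_7$ | $u(u^2-v^3)$ | $2$ |
| $E_8$ | $u^3-v^5$ | $7$ |

## References

[A-K] A. Altman, S. Kleiman: *Compactifying the Picard scheme*. Adv. Math. **35**, 50–112 (1980).

[B] A. Beauville: *Counting rational curves on K3 surfaces*. Duke Math. J. **97**, 99–108 (1999); alg-geom/9701019.

[Ba] V. Batyrev: *Birational Calabi–Yau $n$-folds have equal Betti numbers*. New trends in algebraic geometry, London Math. Soc. Lecture Note Ser. **264**, 1–11 (1999).

[BB] A. Białynicki-Birula: *On fixed point schemes of actions of multiplicative and additive groups*. Topology **12**, 99–103 (1973).

[B-L] J. Bryan, N. C. Leung: *The enumerative geometry of K3 surfaces and modular forms*. J. Amer. Math. Soc. **13**, 371–410 (2000).

[C] X. Chen: *A simple proof that rational curves on K3 are nodal*. Math. Ann. **324**, 71–104 (2002).

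[D] T. Dedieu: *Enumerative geometry of K3 surfaces*. Preprint arXiv:2603.11136.

[E-S] G. Ellingsrud, S. A. Strømme: *On the homology of the Hilbert scheme of points in the plane*. Invent. math. **87**, 343–352 (1987).

[F-G-S] B. Fantechi, L. Göttsche, D. van Straten: *Euler number of the compactified Jacobian and multiplicity of rational curves*. J. Algebraic Geom. **8**, 115–133 (1999).

[G] L. Göttsche: *The Betti numbers of the Hilbert scheme of points on a smooth projective surface*. Math. Ann. **286**, 193–207 (1990).

[G-H] L. Göttsche, D. Huybrechts: *Hodge numbers of moduli spaces of stable bundles on K3 surfaces*. Internat. J. Math. **7**, 359–372 (1996).

[G-S] L. Göttsche, V. Shende: *The $\chi_{-y}$-genera of relative Hilbert schemes for linear systems on Abelian and K3 surfaces*. arXiv:1307.4316.

[H] D. Huybrechts: *Birational symplectic manifolds and their deformations*. J. Differential Geom. **45**, 488–513 (1997).

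[K-Y] T. Kawai, K. Yoshioka: *String partition functions and infinite products*. Adv. Theor. Math. Phys. **4**, 397–485 (2000).

[Ma] E. Markman: *Brill–Noether duality for moduli spaces of sheaves on K3 surfaces*. J. Algebraic Geom. **10**, 623–694 (2001).

[Mu] S. Mukai: *Symplectic structure of the moduli space of sheaves on an abelian or K3 surface*. Invent. math. **77**, 101–116 (1984).

[P-T] R. Pandharipande, R. P. Thomas: *Stable pairs and BPS invariants*. J. Amer. Math. Soc. **23**, 267–297 (2010).

[R] C. J. Rego: *The compactified Jacobian*. Ann. scient. Éc. Norm. Sup. **13**, 211–223 (1980).

[V] J.-L. Verdier: *Stratifications de Whitney et théorème de Bertini–Sard*. Invent. math. **36**, 295–312 (1976).

[Y-Z] S.-T. Yau, E. Zaslow: *BPS states, string duality, and nodal curves on K3*. Nuclear Phys. B **471**, 503–512 (1996).

[Z] Y. Zhao: *Stable maps, multiplicities, and compactified Jacobians*. Preprint arXiv:2604.05659.
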